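# A SHORT PROOF OF THE CHI-SQUARED LIMIT FOR EMPIRICAL LIKELIHOOD WITH HEAVY TAILS

Claude

*Autonomous unpublished manuscript*

Peng [*Ann. Statist.* **32** (2004) 1192–1214] obtained a chi-squared limit for a likelihood ratio for the mean that combines two Pareto tails with an empirical likelihood for the remaining data. We give a short, self-contained proof. After a change of variables the statistic is exactly a squared Euclidean distance, and its limit follows from one application of Lyapunov's central limit theorem. The proof uses no Lagrange multipliers and no Brownian bridge approximations, and it treats finite and infinite variance at once. It also removes several of the original conditions on the sample fractions.

**1. Introduction.** Let $X_1,\ldots,X_n$ be a random sample from a distribution function $F$ whose tails obey, as $x\to\infty$,

$$
\begin{aligned}
1-F(x)&=c_Rx^{-\alpha_R}\{1+O(x^{-\beta_R})\},\\
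F(-x)&=c_Lx^{-\alpha_L}\{1+O(x^{-\beta_L})\},
\end{aligned}
\tag{1.1}
$$

where $c_R,c_L,\beta_R,\beta_L>0$ and $\alpha_R,\alpha_L>1$. The mean $\mu_0=E(X_1)$ is finite. The variance is infinite if either tail index is at most 2, and then the empirical likelihood theorem of Owen (1988) does not apply.

One remedy is to fit a parametric model to the extreme observations. Peng (2001) and Johansson (2003) obtained asymptotically normal estimators of $\mu_0$ in this way, and Brahimi, Meraghni, Necir and Yahia (2013) studied bias reduction. Following the semiparametric approach of Qin and Wong (1996), Peng (2004) constructed a likelihood ratio with Pareto tails, and his Theorem 1 gives its chi-squared limit. His is the only proof of that theorem known to us. It derives a system of multiplier equations, locates a solution and expands each fitted parameter. It relies on the weighted approximation of Csörgő, Csörgő, Horváth and Mason (1986), on limit theorems of Csörgő and Mason (1985), and on a variance calculation with six cases.

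Our proof has two steps. The first is deterministic. We write the likelihood ratio statistic as the squared distance from the origin to a nearly flat surface, and estimate that distance by the Cauchy–Schwarz inequality and the intermediate value theorem. The constrained maximizer never has to be found. The second step compares the resulting Studentized statistic with a single sum of i.i.d. variables. The asymptotic variance of this sum is never calculated, since an obvious lower bound suffices.

Several ingredients have earlier sources. Approximating a likelihood ratio by a squared distance goes back to Chernoff (1954). Duchi, Glynn and Namkoong (2021) and Namkoong (2026) analyzed empirical likelihood directly in the space of weights, in root-$n$ problems without parametric tails; the reduction to a distance in the latter paper is the closest relative of our first step. The substitution $z^2/2=x-1-\log x$, which makes our reduction exact, is classical in the asymptotics of the gamma function [see Temme (1979)]. The monotonicity argument that handles the random thresholds is adapted from Ghosh (1971). No result from these papers is assumed.

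Section 2 describes the statistic, corrects a sign in its original definition and states the theorem. Section 3 contains the proofs.

**2. Methodology and main results.** Throughout, $j$ ranges over the two labels $R$ and $L$. Let $k_R=k$ and $k_L=m$ be positive integers with $k+m<n$. Denote the order statistics by $X_{n,1}\le\cdots\le X_{n,n}$. Let $T_R$ index the $k$ largest observations, $T_L$ the $m$ smallest and $T_0$ the rest, with ties broken arbitrarily. Put

$$
u_R=X_{n,n-k+1},\qquad u_L=X_{n,m},\qquad H_j=\frac1{k_j}\sum_{i\in T_j}\log\frac{X_i}{u_j},
$$

so that $1/H_j$ is the estimator of $\alpha_j$ due to Hill (1975). We work on the event

$$
u_L<0<u_R,\qquad 0<H_R<1,\qquad 0<H_L<1. \tag{2.1}
$$

Its probability tends to one by Lemma 2 below, so the statistics may be defined arbitrarily elsewhere.

The model of Peng (2004) puts mass $p_i$ at $X_i$ for $i\in T_0$ and has density $\eta_j\theta_j|x|^{-\theta_j-1}$ beyond $u_j$. Tail $j$ then has mass $q_j=\eta_j|u_j|^{-\theta_j}$, and the log-likelihood is

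$$
l_0=\sum_{i\in T_0}\log p_i+\sum_j\sum_{i\in T_j}\log\bigl(\eta_j\theta_j|X_i|^{-\theta_j-1}\bigr).
$$

The constraints that make this a probability distribution with mean $\mu$ are

$$
p_i>0,\qquad \eta_j>0,\qquad \theta_j>1, \tag{2.2}
$$

$$
\sum_{i\in T_0}p_i+\sum_jq_j=1, \tag{2.3}
$$

$$
\sum_{i\in T_0}p_iX_i+\sum_jq_ju_j\frac{\theta_j}{\theta_j-1}=\mu. \tag{2.4}
$$

The statistic of interest is

$$
l(\mu)=2\Bigl\{\sup_{(2.2),\,(2.3)}l_0-\sup_{(2.2)\text{–}(2.4)}l_0\Bigr\}.
$$

To express it as a distance, let $\phi(x)=2(x-1-\log x)$ for $x>0$. This function is $(x-1)^2$ times a smooth positive function that equals 1 at $x=1$. Consequently $x\mapsto\operatorname{sgn}(x-1)\sqrt{\phi(x)}$ is a smooth bijection of $(0,\infty)$ onto $\mathbb R$, and its derivative is positive. Its inverse $h$ is smooth and satisfies

$$
\phi(h(a))=a^2,\qquad h(0)=h'(0)=1.
$$

Consider vectors $z$ with coordinates $z_i$ $(i\in T_0)$, $z_R,z_R',z_L,z_L'$. On the set where $h(z_j'/\sqrt{k_j})>H_j$ for both $j$, define

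$$
\begin{aligned}
G(z)&=\sum_{i\in T_0}h(z_i)(X_i-\mu)+\sum_jk_jf_j\Bigl(\frac{z_j}{\sqrt{k_j}},\frac{z_j'}{\sqrt{k_j}}\Bigr),\\
f_j(a,b)&=h(a)\Bigl\{\frac{u_jh(b)}{h(b)-H_j}-\mu\Bigr\}.
\end{aligned}
$$

We show in Section 3 that, with $\|\cdot\|$ the Euclidean norm,

$$
l(\mu)=\inf\{\|z\|^2:G(z)=0\}. \tag{2.5}
$$

If $G$ were affine, this would equal $S^2/V$, where

$$
S=S(\mu)=G(0)=\sum_{i\in T_0}X_i+\sum_j\frac{k_ju_j}{1-H_j}-n\mu \tag{2.6}
$$

and

$$
\begin{aligned}
V=V(\mu)&=\|\nabla G(0)\|^2\\
&=\sum_{i\in T_0}(X_i-\mu)^2+\sum_jk_j\Bigl\{\Bigl(\frac{u_j}{1-H_j}-\mu\Bigr)^2+\frac{u_j^2H_j^2}{(1-H_j)^4}\Bigr\}.
\end{aligned}
\tag{2.7}
$$

Apart from the indexing of the thresholds, $\mu+S(\mu)/n$ is the estimator of Peng (2001).

THEOREM 1. *Let (1.1) hold, and let $k\to\infty$ and $m\to\infty$ with*

$$
k=o\bigl(n^{2\beta_R/(\alpha_R+2\beta_R)}\bigr),\qquad m=o\bigl(n^{2\beta_L/(\alpha_L+2\beta_L)}\bigr). \tag{2.8}
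$$

*Then*

$$
l(\mu_0)\xrightarrow{d}\chi^2_{(1)}.
$$

*More precisely, $S(\mu_0)/\sqrt{V(\mu_0)}\xrightarrow{d}N(0,1)$ and*

$$
\sqrt{l(\mu_0)}=\frac{|S(\mu_0)|}{\sqrt{V(\mu_0)}}+O_p(k^{-1/2}+m^{-1/2}). \tag{2.9}
$$

Since the limit law is continuous, the coverage statement follows at once.

COROLLARY 1. *Let $0<\alpha<1$ and $P(\chi^2_{(1)}\le d)=1-\alpha$. In the setting of Theorem 1, the probability that $\{\mu:l(\mu)\le d\}$ contains $\mu_0$ tends to $1-\alpha$.*

REMARK 1. The hypotheses of Theorem 1 in Peng (2004) imply ours. That theorem further requires exact, nonzero second-order terms in (1.1), the conditions $k/\log n\to\infty$ and $m/\log n\to\infty$, polynomial lower bounds on $k$ and $m$, and convergence of

$$
\frac{(k/n)^{1-2/\alpha_R}}{(k/n)^{1-2/\alpha_R}+(m/n)^{1-2/\alpha_L}}.
$$

None of these is needed.

REMARK 2. Equation (2.4) of Peng (2004) is printed with $-u_L$ in place of the factor $u_L$ in our (2.4). The left tail contributes negatively to the mean, so this sign has to be corrected. Our proof also covers the statistic $l^*$ defined with the printed sign. We show at the end of Section 3 that $l^*(\mu_0)\xrightarrow{d}\chi^2_{(1)}$ if and only if $m|t_L|/s_n\to0$, with $t_L$ and $s_n$ as defined there. For example, $l^*(\mu_0)\xrightarrow{p}\infty$ when $\alpha_R=\alpha_L<2$ and $k=m$.

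**3. Proofs.**

PROOF OF (2.5). Change variables to

$$
x_i=np_i\quad(i\in T_0),\qquad x_j=nq_j/k_j,\qquad y_j=\theta_jH_j.
$$

Then (2.2) says that every $x$-coordinate is positive and $y_j>H_j$. Constraint (2.3) says that $w=n$, where $w=\sum_{T_0}x_i+\sum_jk_jx_j$. Up to a term depending only on the data,

$$
l_0=\sum_{i\in T_0}\log x_i+\sum_jk_j(\log x_j+\log y_j-y_j).
$$

When $w=n$, therefore, $-2l_0$ differs by a constant from

$$
D=\sum_{i\in T_0}\phi(x_i)+\sum_jk_j\{\phi(x_j)+\phi(y_j)\}.
$$

This is nonnegative and vanishes when all coordinates equal 1. That point satisfies (2.2) and (2.3), by (2.1). Hence $l(\mu)$ is the infimum of $D$ subject to (2.2), $w=n$ and

$$
\sum_{i\in T_0}x_i(X_i-\mu)+\sum_jk_jx_j\Bigl(\frac{u_jy_j}{y_j-H_j}-\mu\Bigr)=0. \tag{3.1}
$$

The constraint $w=n$ can be dropped. Indeed, multiplying all the $x$-coordinates by $a>0$ preserves (2.2) and (3.1), and changes $D$ by $2\{(a-1)w-n\log a\}$. This is smallest at $a=n/w$, the value that restores the constraint.

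Finally, substitute $x_i=h(z_i)$, $x_j=h(z_j/\sqrt{k_j})$ and $y_j=h(z_j'/\sqrt{k_j})$. Then $D=\|z\|^2$, and (3.1) becomes $G(z)=0$. $\square$

The first lemma is deterministic. We write $a\wedge b=\min(a,b)$ and note that $V>0$ under (2.1).

LEMMA 1. *For $K>0$ and $0<\delta<1$ there is a constant $C=C(K,\delta)$ with the following property. If (2.1) holds, and $H_j\le1-\delta$ and $k_j\ge C$ for both $j$, then for every $\mu$,*

$$
\Bigl|\sqrt{l(\mu)}\wedge K-\frac{|S|}{\sqrt V}\wedge K\Bigr|\le\frac{CM}{\sqrt V},\qquad\text{where } M=u_R+|u_L|+|\mu|.
$$

PROOF. If both $k_j$ are large enough, then $h(z_j'/\sqrt{k_j})-H_j\ge\delta/2$ whenever $\|z\|\le K$. Thus $G$ is defined on this ball, and the second derivatives of $f_j$ at the corresponding arguments are bounded by a constant times $M$. Also $|X_i-\mu|\le M$ for $i\in T_0$.

Expand each summand of $G$ to first order at the origin. The remainders are at most a constant times $Mz_i^2$ and $M(z_j^2+z_j'^2)$, respectively, where the constants depend only on $K$ and $\delta$. Adding them and writing $g=\nabla G(0)$, we get

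$$
|G(z)-S-g\cdot z|\le CM\qquad\text{for }\|z\|\le K. \tag{3.2}
$$

Put $r=|S|/\sqrt V$ and $\varepsilon=CM/\sqrt V$, and recall that $\|g\|=\sqrt V$.

If $G(z)=0$ and $\|z\|\le K$, then (3.2) and the Cauchy–Schwarz inequality give $\|z\|\ge r-\varepsilon$. By (2.5), $\sqrt{l(\mu)}\wedge K\ge(r\wedge K)-\varepsilon$.

The bound $\sqrt{l(\mu)}\wedge K\le(r\wedge K)+\varepsilon$ is trivial if $r+\varepsilon>K$. Otherwise let $z^*=(r+\varepsilon)g/\|g\|$. By (3.2), $G(-z^*)\le0\le G(z^*)$. So $G$ vanishes somewhere on the segment from $-z^*$ to $z^*$, and $\sqrt{l(\mu)}\le r+\varepsilon$. $\square$

From now on the hypotheses of Theorem 1 are in force, $\mu=\mu_0$ and $n$ is large. Let $\gamma_j=1/\alpha_j\in(0,1)$, and let $F^-$ be the quantile function of $F$. As $s\downarrow0$,

$$
\begin{aligned}
F^-(1-s)&=(c_R/s)^{\gamma_R}\{1+O(s^{\gamma_R\beta_R})\},\\
F^-(s)&=-(c_L/s)^{\gamma_L}\{1+O(s^{\gamma_L\beta_L})\}.
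\end{aligned}
\tag{3.3}
$$

To see this, evaluate (1.1) at $x=(c_j/s)^{\gamma_j}(1\pm As^{\gamma_j\beta_j})$. For a large constant $A$ and small $s$, the two values lie on opposite sides of $s$.

We may take $X_i=F^-(U_i)$, with $U_i$ independent and uniform on $(0,1)$, and break ties according to the $U_i$. Define

$$
\begin{aligned}
t_R&=(c_Rn/k)^{\gamma_R},&\qquad W_{Ri}&=\log\frac{k}{n(1-U_i)},\\
t_L&=-(c_Ln/m)^{\gamma_L},&\qquad W_{Li}&=\log\frac{m}{nU_i}.
\end{aligned}
$$

Condition (2.8) says exactly that $(k_j/n)^{\gamma_j\beta_j}=o(k_j^{-1/2})$. In particular $k_j/n\to0$ and $|t_j|\to\infty$. By (3.3),

$$
X_i=t_j\exp\{\gamma_jW_{ji}+o(k_j^{-1/2})\}\qquad\text{whenever }W_{ji}\ge-1, \tag{3.4}
$$

and the error has a nonrandom bound that does not depend on $i$.

Let $J_j=\{i:W_{ji}>0\}$. The sets $J_R$ and $J_L$ are disjoint; let $J_0$ consist of the remaining indices. For $x\ge-1$ we have $P(W_{ji}>x)=(k_j/n)e^{-x}$. Thus $P(i\in J_j)=k_j/n$, and $W_{ji}$ is standard exponential given $i\in J_j$. For each $n$, the variables

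$$
Y_i=\begin{cases}
X_i,& i\in J_0,\\[1ex]
t_j\Bigl\{\dfrac1{1-\gamma_j}+\dfrac{\gamma_j(W_{ji}-1)}{(1-\gamma_j)^2}\Bigr\},& i\in J_j,
\end{cases}
$$

are i.i.d., because $Y_i$ is a function of $U_i$ alone. Define $s_n>0$ by $s_n^2=nE(Y_1-\mu_0)^2$, that is,

$$
s_n^2=E\sum_{i\in J_0}(X_i-\mu_0)^2+\sum_jk_j\Bigl\{\Bigl(\frac{t_j}{1-\gamma_j}-\mu_0\Bigr)^2+\frac{t_j^2\gamma_j^2}{(1-\gamma_j)^4}\Bigr\}. \tag{3.5}
$$

This matches (2.7) term by term. Its last terms give all that we need about the size of $s_n$:

$$
\sqrt{k_j}\,|t_j|=O(s_n),\qquad\text{and hence}\qquad\tau_n:=t_R+|t_L|=o(s_n). \tag{3.6}
$$

The next lemma replaces the sets $T_j$ by the sets $J_j$.

LEMMA 2. *For each $j$ we have $u_j/t_j\xrightarrow{p}1$, $H_j\xrightarrow{p}\gamma_j$,*

$$
\frac{k_ju_j}{1-H_j}-\sum_{i\in T_j}X_i=\sum_{i\in J_j}(Y_i-X_i)+o_p(s_n) \tag{3.7}
$$

*and*

$$
\sum_{i\in T_j}(X_i-\mu_0)^2=\sum_{i\in J_j}(X_i-\mu_0)^2+o_p(s_n^2). \tag{3.8}
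$$

PROOF. Fix $j$ and omit it from the notation, so that $k$ stands for $k_j$. Put $N=\#J$ and $Z=\sum_{i\in J}(W_i-1)$. Both $N-k$ and $Z$ have mean zero and variance at most $k$, so both are $O_p(\sqrt k)$. Let $\xi$ be the $k$th largest of the $W_i$, so that $T=\{i:W_i\ge\xi\}$ almost surely.

We first locate $\xi$. The function

$$
\Delta(x)=k^{-1/2}\bigl(N-\#\{i:W_i>x/\sqrt k\}\bigr)
$$

is nondecreasing. For fixed $x$, the variable $\sqrt k\,\Delta(x)$ is binomial up to sign. The mean of $\Delta(x)$ is $\sqrt k(1-e^{-x/\sqrt k})\to x$, and its variance is at most $|1-e^{-x/\sqrt k}|\to0$. Hence $\Delta(x)\xrightarrow{p}x$, and by monotonicity the convergence is uniform on bounded intervals.

Now $\Delta(\sqrt k\xi)=(N-k+1)/\sqrt k=O_p(1)$. On the event $|\sqrt k\xi|>A$, the absolute value of this quantity is at least $\min\{\Delta(A),-\Delta(-A)\}$, which tends to $A$ in probability. As $A$ is arbitrary, $\sqrt k\xi=O_p(1)$. Uniform convergence then gives

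$$
k\xi=N-k+o_p(\sqrt k). \tag{3.9}
$$

In particular, with probability tending to one, (3.4) applies to every $i\in T\cup J$.

One of the sets $T$ and $J$ contains the other, so they differ in $|N-k|=O_p(\sqrt k)$ indices. At these indices $|W_i|\le|\xi|$, and so $X_i=t\{1+o_p(1)\}$ uniformly. The two sums in (3.8) therefore differ by $O_p(\sqrt k\,t^2)$, which is $o_p(s_n^2)$ by (3.6). For the same reason,

$$
\sum_{T}W_i=\sum_{J}W_i+O_p(1),\qquad \sum_{T}X_i=\sum_{J}X_i-t(N-k)+o_p(s_n). \tag{3.10}
$$

Since $\sum_JW_i=N+Z$, relations (3.4), (3.9) and (3.10) yield

$$
\begin{aligned}
u/t&=\exp\{\gamma\xi+o_p(k^{-1/2})\}=1+\gamma(N-k)/k+o_p(k^{-1/2}),\\
H&=\frac\gamma k\sum_{T}(W_i-\xi)+o_p(k^{-1/2})=\gamma+\gamma Z/k+o_p(k^{-1/2}).
\end{aligned}
$$

These prove the two consistency statements. By Taylor's formula they also give

$$
\begin{aligned}
\frac{ku}{1-H}&=t\Bigl\{\frac{k+\gamma(N-k)}{1-\gamma}+\frac{\gamma Z}{(1-\gamma)^2}+o_p(\sqrt k)\Bigr\}\\
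&=\sum_{J}Y_i-t(N-k)+o_p(s_n).
\end{aligned}
$$

Subtracting the second relation in (3.10) proves (3.7). $\square$

LEMMA 3. *We have $S/s_n\xrightarrow{d}N(0,1)$ and $V/s_n^2\xrightarrow{p}1$.*

PROOF. Sum (3.7) over $j$ and add $\sum_{i=1}^n(X_i-\mu_0)$ to both sides. This gives

$$
S=\sum_{i=1}^n(Y_i-\mu_0)+o_p(s_n).
$$

A standard exponential variable $W$ has $Ee^{\gamma_jW}=1/(1-\gamma_j)$. So (3.4) and (3.6) show that

$$
nE(Y_1-\mu_0)=\sum_jk_jE(Y_1-X_1\mid 1\in J_j)=\sum_jk_jt_j\,o(k_j^{-1/2})=o(s_n).
$$

In particular, $n\operatorname{Var}(Y_1)\sim s_n^2$.

For $i\in J_0$ we have $F^-(m/n)\le X_i\le F^-(1-k/n)$, and hence $|X_i-\mu_0|\le2\tau_n$. Since the exponential law has a finite fourth moment, (3.5) and (3.6) give

$$
nE(Y_1-\mu_0)^4\le4\tau_n^2s_n^2+O\Bigl(\sum_jk_jt_j^4\Bigr)=O(\tau_n^2s_n^2)=o(s_n^4). \tag{3.11}
$$

Centering at $EY_1$ increases the fourth moment by a factor of at most 16. Thus Lyapunov's condition holds, and $S/s_n\xrightarrow{d}N(0,1)$.

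Next, (3.8) and Chebyshev's inequality give

$$
\sum_{i\in T_0}(X_i-\mu_0)^2=\sum_{i\in J_0}(X_i-\mu_0)^2+o_p(s_n^2)=E\sum_{i\in J_0}(X_i-\mu_0)^2+o_p(s_n^2),
$$

because the variance of the sum over $J_0$ is at most the left side of (3.11). By Lemma 2 and $|t_j|\to\infty$, the ratio of each tail term in (2.7) to its counterpart in (3.5) tends to 1 in probability. All these terms are nonnegative, so $V=s_n^2+o_p(s_n^2)$. $\square$

PROOF OF THEOREM 1. Lemma 3 gives $S/\sqrt V\xrightarrow{d}N(0,1)$. Fix $\delta>0$ with $\max_j\gamma_j<1-\delta$, and fix $K>1$. By Lemma 2, the hypotheses of Lemma 1 hold with probability tending to one. By Lemmas 2 and 3 and (3.6),

$$
M/\sqrt V=O_p(\tau_n/s_n)=O_p(k^{-1/2}+m^{-1/2}).
$$

When $|S|/\sqrt V\le K-1$ and $CM/\sqrt V<1$, Lemma 1 forces $\sqrt{l(\mu_0)}<K$, so its inequality holds without the truncations. The limiting probability of this event tends to one as $K\to\infty$. This proves (2.9), and hence $l(\mu_0)\xrightarrow{d}\chi^2_{(1)}$. $\square$

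PROOF OF REMARK 2. The proofs of (2.5) and Lemma 1 apply unchanged to $l^*$ once $u_L$ is replaced by $-u_L$ in $f_L$. The corresponding quantities satisfy $S^*=S+2m|u_L|/(1-H_L)$ and $V^*/V\xrightarrow{p}1$. Consider a subsequence along which

$$
\frac{2m|t_L|}{(1-\gamma_L)s_n}\to b\in[0,\infty].
$$

By Lemmas 1–3, along this subsequence $l^*(\mu_0)$ converges in law to the square of an $N(b,1)$ variable if $b<\infty$, and to infinity in probability if $b=\infty$. The limit is $\chi^2_{(1)}$ exactly when $b=0$, which proves the criterion. If $\alpha_R=\alpha_L<2$ and $k=m$, then (3.3) and (3.5) give $s_n^2=O(mt_L^2)$, so $b=\infty$. $\square$
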